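\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}_\hbar}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

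\title[Microlocal tunneling under optimal regularity]{Accurate microlocal tunneling in any dimension\\ under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the splitting of the lowest eigenvalues of $a(hD_x)+hb^w(x,hD_x)$ when $b(\cdot,0)$ is a symmetric double well. Duraffour and Raymond found its leading term in dimension one, for symbols analytic in $\xi$. We prove a tunneling formula in every dimension, with no assumption on the geodesics between the wells, and we determine the regularity that it requires. The formula holds for all symbols that are Gevrey $2$ in $\xi$ with radius at least $\rho$ if and only if $\rho$ exceeds an explicit constant $\rho_*$. In dimension one, we obtain a complete expansion for each low-lying pair of eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

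When a potential has two symmetric wells, the lowest eigenvalues of the semiclassical Schr\"odinger operator come in exponentially close pairs. Their splitting was determined by Simon \cite{Si84} and by Helffer and Sj\"ostrand \cite{HS84}. Accurate formulas are also known for some non-local operators: the Harper operator \cite{HS88}, the Klein--Gordon operator \cite{HP}, difference operators \cite{KR}, and operators arising from magnetic wells \cite{FGMR}. These works use holomorphy in a momentum variable to conjugate the operator by an exponential weight. For Gevrey symbols, we only know of upper bounds and weighted estimates, see \cite{Ju,HLSZ}.

Our starting point is the article \cite{DR} of Duraffour and Raymond on the operator
\[\Lh=a(hD_x)+h\,b^w(x,hD_x)\,.\]
Here $p^w=\mathrm{Op}_h^w(p)$ is the semiclassical Weyl quantization, and $a,b$ are real elements of $S(\R^{2d})$, the space of smooth functions that are bounded with all their derivatives. Duraffour and Raymond take $d=1$ and assume that $a$ and $b$ are holomorphic in $\xi$ in a strip. With the normalization $a''(0)=2$, they prove that
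\begin{equation}\label{eq.DR}
\lambda_2(\Lh)-\lambda_1(\Lh)=(1+o(1))\,h\big(\lambda_2(\sM)-\lambda_1(\sM)\big)\,,
\end{equation}
where
\[\sM=-\hbar^2\Delta+V\,,\qquad V=b(\cdot,0)\,,\qquad \hbar=h^{\frac12}\,.\]
We answer three questions raised by this result: how much regularity it needs, what replaces it when $d\geq2$, and what the remainder is.

\subsection{Framework, heuristics and main results}

The dimension $d\geq1$ is arbitrary. The following two assumptions are in force throughout. When $d=1$, they are those of \cite{DR} without holomorphy.

\begin{assumption}\label{hyp.a}
The symbol $a$ depends only on $\xi$. It satisfies $a(0)=0$, $\mathrm{Hess}\,a(0)=2\,\mathrm{Id}$ and $a(\xi)\geq c\min(|\xi|^2,1)$ for some $c>0$.
\end{assumption}

Any positive Hessian can be brought to $2\,\mathrm{Id}$ by a linear change of variables.

\begin{assumption}\label{hyp.b}
The symbols $a$ and $b$ are invariant under $(x,\xi)\mapsto(-x,-\xi)$. The function $V$ is non-negative and $\liminf_{|x|\to\infty}V>0$. It vanishes at exactly two points $x_\ell$ and $x_r=-x_\ell$, where its Hessian is positive definite.
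\end{assumption}

To measure regularity, we define the \emph{Gevrey radius} $\rho(p)\in[0,+\infty]$ of $p\in S(\R^{2d})$. It is the supremum of the $\rho>0$ for which there are constants $C_\beta$, $\beta\in\N^d$, such that
\[|\partial_x^\beta(\tau_1\cdot\nabla_\xi)\cdots(\tau_m\cdot\nabla_\xi)p|\leq C_\beta\,(2m)!\,\rho^{-2m}\]
for all $m\in\N$ and all unit vectors $\tau_1,\dots,\tau_m$. We let $\rho(a,b)=\min(\rho(a),\rho(b))$. The symbols of \cite{DR} have infinite radius. So do all symbols that are uniformly Gevrey of order $s<2$ in $\xi$.

Let $\sd$ be the Agmon distance, associated with the metric $V\mathrm{d}x^2$. We set
\[\Phi_\ell=\sd(x_\ell,\cdot)\,,\quad\Phi_r=\sd(x_r,\cdot)\,,\quad\Phi_\pm=\Phi_\ell\pm\Phi_r\,,\quad\sS=\sd(x_\ell,x_r)\,,\quad L=\|V\|_\infty^{\frac12}\,.\]

Here is why the order $2$ is critical. The operator $a(hD_x)$ is a superposition of translations by $ht$, with amplitudes $\widehat a(t)$. If $\rho(a)=\rho$, these decay roughly like $e^{-\rho|t|^{1/2}}$. A jump from $x$ to $y$ thus has amplitude $e^{-\rho|x-y|^{1/2}/\hbar}$, and it competes with the tunneling amplitude $e^{-\sd(x,y)/\hbar}$. A similar competition is known for sums of Weibull-like random variables \cite{Na,BKLP}; see also \cite{KL} for the effect of jumps on the decay of eigenfunctions. This leads us to define
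\[\sd_\rho(x,y)=\inf\sum_{j=1}^m\min\big(\sd(z_{j-1},z_j),\,\rho|z_{j-1}-z_j|^{\frac12}\big)\,,\qquad\sS_\rho=\sd_\rho(x_\ell,x_r)\,,\]
where the infimum runs over the finite chains $x=z_0,z_1,\dots,z_m=y$.

The function $\rho\mapsto\sS_\rho$ is concave and non-decreasing, and $\sS_\rho\leq\min(\sS,\rho|x_\ell-x_r|^{1/2})$. Moreover, $\min(\sd,\sS)$ is a distance and
\begin{equation}\label{eq.holder}
\min(\sd(x,y),\sS)\leq(L\sS)^{\frac12}|x-y|^{\frac12}\,,
\end{equation}
so that $\sS_\rho=\sS$ when $\rho^2\geq L\sS$. Hence $\sS_\rho$ is positive and continuous for $\rho>0$, and
\[\rho_*=\min\{\rho>0:\sS_\rho=\sS\}\]
is a positive number that depends only on $V$. When $d=1$,
\[\rho_*=\max_{x_\ell\leq x<y\leq x_r}\frac{1}{\sqrt{y-x}}\int_x^y\sqrt{V(t)}\dd t\,.\]
Indeed, if $\rho$ is below this maximum, some chain $(x_\ell,x,y,x_r)$ costs less than $\sS$. Otherwise, the primitive of $\mathbf 1_{[x_\ell,x_r]}\sqrt V$ is $1$-Lipschitz for $\sd_\rho$, which gives $\sS\leq\sS_\rho$.

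A second effect appears when $d\geq2$. The odd vector field
\[A(x)=\tfrac12\nabla_\xi b(x,0)\]
acts as a weak magnetic potential, which in general cannot be gauged away. The compact set $\Gamma=\{\Phi_+=\sS\}$ is the union of the minimal geodesics between the wells. For a small $\epsilon_0>0$ depending only on $V$, let
\[\cT=\{|\Phi_-|<\sS/3\,,\ \Phi_+<\sS+\epsilon_0\}\,.\]
Each $x\in\cT$ is joined to each well by a unique minimal geodesic, see Lemma \ref{lem.Omega}. We denote by $\Theta(x)$ the circulation of $A$ along the resulting path from $x_\ell$ to $x_r$ through $x$.

\begin{theorem}\label{thm.main}
Assume that $\rho(a,b)>\rho_*$. Then
\[\lambda_2(\Lh)-\lambda_1(\Lh)=\Big(\Big|\int_{\cT}\cos\Theta\dd m_\hbar\Big|+\cO(h^{\frac12})\Big)\,h\big(\lambda_2(\sM)-\lambda_1(\sM)\big)\,.\]
The probability measure $m_\hbar$, given by \eqref{eq.m}, depends only on $V$ and $\hbar$, and it concentrates on $\Gamma$ as $h\to0$. In addition, $\lambda_3(\Lh)-\lambda_2(\Lh)\geq ch^{3/2}$ for some $c>0$.
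\end{theorem}

The minimal geodesics may be degenerate, and there may be infinitely many of them.

\begin{corollary}\label{cor.main}
Assume that $\rho(a,b)>\rho_*$.
\begin{enumerate}[\rm(i)]
\item If $A$ is a gradient, then \eqref{eq.DR} holds with $\cO(h^{1/2})$ in place of $o(1)$.
\item If $\cos\int_\gamma A$ has the same value $c$ for all the minimal geodesics $\gamma$ between the wells, then \eqref{eq.DR} holds with $|c|+o(1)$ in place of $1+o(1)$.
\item If the minimal geodesic is unique, then \eqref{eq.DR} holds.
\end{enumerate}
\end{corollary}

\begin{remark}
The cosine is an Aharonov--Bohm factor, as in \cite{HS87,BHR}. It cannot be omitted, even for entire symbols. Let $d=2$, and take $V$ so large near the origin that $0\notin\Gamma$. Let $b=V+2A(x)\cdot\xi\,e^{-|\xi|^2}$, where $A$ is smooth, odd, and equal to $\frac12\nabla\arg x$ outside a small disc around $0$. Then (ii) applies with $c=0$.
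\end{remark}

In dimension one, we obtain all the terms of the expansion, for every pair.

\begin{theorem}\label{thm.1d}
Assume that $d=1$ and $\rho(a,b)>\rho_*$. For each fixed $n\geq1$, there is a complete asymptotic expansion
\[\frac{\lambda_{2n}(\Lh)-\lambda_{2n-1}(\Lh)}{h\big(\lambda_{2n}(\sM)-\lambda_{2n-1}(\sM)\big)}\sim1+\sum_{j\geq1}\gamma_{n,j}h^{\frac j2}\,.\]
For the lowest pair,
\[\gamma_{1,1}=-\int_{x_\ell}^{x_r}\frac{q(x)-q(x_\ell)}{2\sqrt{V(x)}}\dd x\,,\qquad q=\frac{a^{(4)}(0)}{24}V^2-\frac12\partial_\xi^2b(\cdot,0)V-A^2\,.\]
\end{theorem}

In particular, the remainder in Theorem \ref{thm.main} is sharp. Our last result shows that the condition $\rho(a,b)>\rho_*$ is sharp too, for every $V$ and every $d$. It also gives the worst exponential rate below the threshold.

\begin{theorem}\label{thm.opt}
Let $0<\rho\leq\rho_*$.
\begin{enumerate}[\rm(i)]
\item If $\rho(a,b)\geq\rho$, then $\limsup_{h\to0}\sqrt h\log\big(\lambda_2(\Lh)-\lambda_1(\Lh)\big)\leq-\sS_\rho$.
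\item There are $c>0$ and an even symbol $a$ satisfying Assumption \ref{hyp.a} and $\rho(a)\geq\rho$ such that, for $b=V$ and $h$ small,
\[\lambda_2(\Lh)-\lambda_1(\Lh)\geq\exp\Big(-\frac{\sS_\rho}{\sqrt h}+\frac{c}{\sqrt h\,|\log h|}\Big)\,.\]
The quotient of this gap by $h(\lambda_2(\sM)-\lambda_1(\sM))$ tends to $+\infty$.
\end{enumerate}
\end{theorem}

Thus the tunneling formula holds for all symbols of radius at least $\rho$ if and only if $\rho>\rho_*$. It holds for all symbols of Gevrey order $s$ if and only if $s<2$, and it fails in the smooth category. These are statements about classes: we do not claim that each symbol of radius at most $\rho_*$ violates the formula.

\subsection{Organization and strategy}

The general scheme is that of Helffer and Sj\"ostrand \cite{HS84,DS}, also followed in \cite{DR}. One seals a well, proves Agmon estimates with logarithmically corrected weights, and inserts WKB expansions in an interaction term. We write this term with a commutator, as in \cite{HS88,HP,KR}.

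Three ingredients replace holomorphy. First, the Gevrey radius controls conjugation by any Lipschitz weight whose $\frac12$-H\"older constant is smaller (Lemma \ref{lem.conj}). Second, after composition with $1-h^2\Delta$, the operator $h^{-1}\Lh$ is elliptic and $\cO(h)$-close to a magnetic Schr\"odinger operator in weighted spaces (Lemma \ref{lem.ell}). Third, when $\rho(a,b)>\rho_*$, there is an admissible weight that reaches $\sS$ at $x_r$ and coincides with $\Phi_\ell$ only on $\Gamma$.

Section \ref{sec.wkb} contains the WKB construction, and Section \ref{sec.harm} the harmonic approximation. The Agmon estimates are proved in Section \ref{sec.agmon}. Theorems \ref{thm.main} and \ref{thm.1d} are proved in Section \ref{sec.inter}, and Theorem \ref{thm.opt} in Section \ref{sec.opt}. The two appendices do not depend on these sections.

\subsection{Notation}

We fix $\sigma\in(0,\rho(a,b))$, and $h$ is always small enough. We let $Uf=f(-\cdot)$ and
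\[\sP=h^{-1}\Lh\,,\qquad\sN=\hbar^2(D+A)^2+V\,,\qquad\Lambda=1-h^2\Delta=1+\hbar^2|\hbar D|^2\,.\]
These operators commute with $U$. A \emph{$\sigma$-weight} is a bounded real function $\varphi$, possibly depending on $h$, such that
\[|\varphi(x)-\varphi(y)|\leq\min\big(L|x-y|,\sigma|x-y|^{\frac12}\big)\,.\]
We write $\|f\|_{m,\varphi}=\sum_{|\beta|\leq m}\|e^{\varphi/\hbar}(\hbar D)^\beta f\|$ and $\|f\|_\varphi=\|f\|_{0,\varphi}$. Let $p^{[j]}$ be the term of degree $j$ in the Taylor series of $p$ at $\xi=0$, and set
\[Q_j=\mathrm{Op}_\hbar^w\big(a^{[j+2]}+b^{[j]}\big)\,.\]
Thus $Q_0=\sM$ and, since $a$ is even, $Q_1=A\cdot\hbar D+\hbar D\cdot A$.

Sections \ref{sec.wkb} to \ref{sec.inter} also apply to $\sM$ in place of $\sP$, with $A=0$, $Q_j=0$ for $j\geq1$, any $\sigma$, and functions in $H^2$. Propositions \ref{prop.harm} and \ref{prop.func} then reduce to the classical facts recalled in their proofs. The only other change concerns \eqref{eq.bilinear} and is indicated there. Objects attached to $\sM$ carry the superscript $\mathscr M$.

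\section{The one-well operator and WKB constructions}\label{sec.wkb}

Choose orthonormal coordinates $y$, centered at $x_\ell$, in which $V=\sum\kappa_i^2y_i^2+\cO(|y|^3)$ with $\kappa_i>0$. If $d=1$, take $y=x-x_\ell$. Let $e_1<e_2\leq\cdots$ be the numbers $\sum(2\beta_i+1)\kappa_i$, $\beta\in\N^d$, repeated according to multiplicity. We fix $n$ such that $e_n$ is simple, and we call $\alpha$ its multi-index. This covers $n=1$ in any dimension, and every $n$ when $d=1$.

Let $\eta=\sS_\sigma/(8L)$ and $K=e_{n+1}+2$. Take $k_0\in\mathscr C_0^\infty(B(x_r,\eta);[0,1])$ equal to $1$ near $x_r$. The one-well operator is
\[\sP_\ell=\sP+k\,,\qquad k=K\hbar\,k_0\,.\]
The small height of $k$ will matter in Section \ref{sec.opt}.

Let $\Gamma_\ell=\Gamma\cap\{\Phi_\ell\leq3\sS/4\}$, and let $\Omega\subset\{\Phi_\ell<7\sS/8\}$ be the open neighborhood of $\Gamma_\ell$ given by Lemma \ref{lem.Omega}. On $\Omega$, the function $\Phi_\ell$ is smooth and $k$ vanishes. We fix a real $\zeta\in\mathscr C_0^\infty(\Omega)$ equal to $1$ near $\Gamma_\ell$. For $x\in\Omega$, let $\theta(x)$ be the circulation of $A$ along the minimal geodesic from $x_\ell$ to $x$.

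\begin{proposition}[WKB quasimodes]\label{prop.wkb}
There exist $u\sim\sum_{j\geq0}\hbar^ju_j$ in $\mathscr C^\infty(\Omega)$ and $\mu^{\rm WKB}\sim\hbar\sum_{j\geq0}\hbar^j\mu_j$, with $\mu_0=e_n$, having the following properties. Let
\[\Psi=c_\hbar\,\zeta\,u\,e^{-\Phi_\ell/\hbar}\,,\]
where $c_\hbar>0$ is such that $\|\Psi\|=1$.
\begin{enumerate}[\rm(i)]
\item We have $u_0=e^{-i\theta}v$, where $v$ is real and depends only on $V$ and $n$. If $n=1$, then $v>0$ on $\Omega$. If $d=1$, then $v>0$ on $\Omega\cap(x_\ell,+\infty)$.
\item We have $c_\hbar^2\sim\hbar^{-|\alpha|-d/2}\sum_{j\geq0}\mathsf c_j\hbar^j$, where $\mathsf c_0>0$ depends only on $V$ and $n$.
\item Let $\varphi\leq\Phi_\ell$ be a $\sigma$-weight independent of $h$, with $\varphi<\Phi_\ell$ outside $\Gamma_\ell$. Then $\|(\sP_\ell-\mu^{\rm WKB})\Psi\|_\varphi=\cO(\hbar^\infty)$.
\end{enumerate}
\end{proposition}

\subsection{WKB expansions}

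Conjugation by $e^{\Phi_\ell/\hbar}$ turns $\hbar D$ into $\hbar D+i\nabla\Phi_\ell$. Hence, as formal series on $\Omega$,
\[e^{\Phi_\ell/\hbar}\Big(\sum_j\hbar^jQ_j\Big)e^{-\Phi_\ell/\hbar}=\sum_j\hbar^jT_j\,,\]
where $T_j$ is a differential operator of order at most $j$, independent of $h$. We find $T_0=V-|\nabla\Phi_\ell|^2=0$ and
\begin{equation}\label{eq.T}
\begin{aligned}
T_1&=2\nabla\Phi_\ell\cdot(\nabla+iA)+\Delta\Phi_\ell\,,\\
T_2&=(D+A)^2+a^{[4]}(\nabla\Phi_\ell)-b^{[2]}(x,\nabla\Phi_\ell)-|A|^2\,.
\end{aligned}
\end{equation}
By Lemma \ref{lem.taylor}, for every $\sigma$-weight $\varphi\leq\Phi_\ell$ and every $J$,
\begin{equation}\label{eq.action}
\Big\|\sP(fe^{-\Phi_\ell/\hbar})-e^{-\Phi_\ell/\hbar}\sum_{j<J}\hbar^jT_jf\Big\|_\varphi=\cO(\hbar^J)\,,
\end{equation}
uniformly for $f$ in a bounded subset of $\mathscr C_0^\infty(\Omega)$. The transport equations are
\begin{equation}\label{eq.transport}
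(T_1-e_n)u_0=0\,,\qquad(T_1-e_n)u_j=\sum_{m=1}^j(\mu_m-T_{m+1})u_{j-m}\quad(j\geq1)\,.
\end{equation}
Lemma \ref{lem.transport} solves them recursively and determines the $\mu_j$, with $u_0=y^\alpha+\cO(|y|^{|\alpha|+1})$ and $\partial_y^\alpha u_j(x_\ell)=0$ for $j\geq1$. We define $u$ and $\mu^{\rm WKB}$ by Borel summation.

\subsection{Proof of Proposition \ref{prop.wkb}}

(i) By Lemma \ref{lem.transport}, the equation $\nabla\Phi_\ell\cdot\nabla f=A\cdot\nabla\Phi_\ell$ has a smooth solution vanishing at $x_\ell$, since its right-hand side vanishes there. Integration along the gradient lines shows that this solution is $\theta$. Therefore $e^{i\theta}T_1e^{-i\theta}=T_1^{\mathscr M}$, and $v=e^{i\theta}u_0$ equals $u_0^{\mathscr M}$. Along each gradient line, $v$ solves a real linear homogeneous equation of order one. It thus keeps the sign that it has near $x_\ell$.

(ii) Since $T_{m+1}$ has order at most $m+1\leq2m$, Lemma \ref{lem.transport} and an induction give $u_j=\cO(|y|^{|\alpha|-2j})$ for $2j\leq|\alpha|$. Let $p_j$ be the Taylor term of $u_j$ of degree $|\alpha|-2j$. In this degree, only the second order part of $T_2$ contributes to the right-hand side of \eqref{eq.transport}. Hence
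\[p_0=y^\alpha\,,\qquad2\sum_i\kappa_i(y_i\partial_{y_i}-\alpha_i)p_j=\Delta p_{j-1}\,.\]
As $e_n$ is simple, this determines the non-zero polynomial $H=\sum p_j$ from $V$ and $n$. By Laplace's method, $\hbar^{-d/2}\|\zeta ue^{-\Phi_\ell/\hbar}\|^2$ has an expansion in integer powers of $\hbar$. The substitution $y=\hbar^{1/2}z$ shows that its first term is $\hbar^{|\alpha|}\int H(z)^2e^{-\sum\kappa_iz_i^2}\dd z$.

(iii) We apply \eqref{eq.action} to $f=\zeta u$. The function $(\sum_{j<J}\hbar^jT_j-\mu^{\rm WKB})(\zeta u)$ is $\cO(\hbar^J)$ on a neighborhood of $\Gamma_\ell$. It is bounded on the rest of $\supp\zeta$, where $\Phi_\ell-\varphi\geq c>0$. Since $k\Psi=0$ and $J$ is arbitrary, the result follows from (ii). \qed

\section{First spectral estimates}\label{sec.harm}

We denote by $\lambda_j^+$ and $\lambda_j^-$ the min-max values on even and on odd functions.

\begin{proposition}[Harmonic approximation]\label{prop.harm}
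For all $j\geq1$, we have $\lambda_j^\pm(\sP)=e_j\hbar+o(\hbar)$. For $j\leq n+1$, we have $\lambda_j(\sP_\ell)=e_j\hbar+o(\hbar)$. These numbers are discrete eigenvalues.
\end{proposition}

\begin{proof}
By the harmonic approximation of Simon \cite{Si83}, the eigenvalues of $\hbar^{-1}(\sM+k)$ converge to the increasing rearrangement of the numbers $e_j$ and $e_j+K$. Those of $\hbar^{-1}\sM$ converge to the $e_j$, each repeated twice. Even and odd combinations of truncated Hermite functions give $\lambda_j^\pm(\sM)\leq e_j\hbar+o(\hbar)$, and equality follows by counting. The Cauchy--Schwarz inequality yields
\[\pm(\sN-\sM)\leq\hbar^{\frac12}\sM+C\hbar^{\frac32}\,,\]
so the same asymptotics hold for $\sN$ and $\sN+k$.

Since $a\geq0$, there is a constant $C_1\geq1$ such that $\sP+C_1\geq1$. Let $W=C_1$ or $W=C_1+k$. For $f,g\in L^2$, set $f_1=\Lambda^{-1}(\sP+W)^{-1}f$ and $g_1=(\sN+W)^{-1}g$. Lemma \ref{lem.ell} gives $\|f_1\|_{2,0}\leq C\|f\|$ and $\|g_1\|_{2,0}\leq C\|g\|$. With the operator $R_W$ of that lemma,
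\begin{align*}
\big\langle\big((\sP+W)^{-1}-(\sN+W)^{-1}\big)f,g\big\rangle&=\langle(\Lambda-1)f_1,g\rangle-\langle R_Wf_1,g_1\rangle\\
&=\cO(\hbar^2)\|f\|\|g\|\,.
\end{align*}
The min-max principle for the resolvents now gives the asymptotics. The limiting levels tend to infinity, so each min-max value in the statement is strictly below a later one. It is therefore a discrete eigenvalue.
\end{proof}

In particular, $\lambda_3(\Lh)-\lambda_2(\Lh)\geq ch^{3/2}$ and
\begin{equation}\label{eq.pair}
\lambda_{2n}(\Lh)-\lambda_{2n-1}(\Lh)=h\,|\lambda_n^-(\sP)-\lambda_n^+(\sP)|\,.
\end{equation}
Let $\mu=\lambda_n(\sP_\ell)$. This eigenvalue is simple, and it lies at distance at least $c\hbar$ from the rest of the spectrum. We apply Proposition \ref{prop.wkb}(iii) with $\varphi=0$ and the spectral theorem. This gives a normalized eigenfunction $\psi$ associated with $\mu$ such that
\begin{equation}\label{eq.L2}
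\mu-\mu^{\rm WKB}=\cO(\hbar^\infty)\,,\qquad\|\psi-\Psi\|=\cO(\hbar^\infty)\,.
\end{equation}

\section{Exponential estimates of the eigenfunctions}\label{sec.agmon}

\subsection{A functional inequality}

\begin{proposition}\label{prop.func}
There are $C,h_0>0$ with the following property. Let $h<h_0$, let $\varphi$ be a $\sigma$-weight, and let $W$ be a real function with $|W|\leq1$ and $V+W-|\nabla\varphi|^2\geq\hbar$ almost everywhere. Then, for all $f\in L^2$,
\[\|f\|_\varphi\leq C\hbar^{-1}\|(\sP+W)f\|_\varphi\,.\]
\end{proposition}

\begin{proof}
For $g\in H^2$, Agmon's identity reads
\[\mathrm{Re}\,\langle(\sN+W)g,e^{\pm2\varphi/\hbar}g\rangle=\|\hbar(D+A)e^{\pm\varphi/\hbar}g\|^2+\int(V+W-|\nabla\varphi|^2)e^{\pm2\varphi/\hbar}|g|^2\dd x\,.\]
Hence $\hbar\|g\|_{\pm\varphi}\leq\|(\sN+W)g\|_{\pm\varphi}$. Note also that $\sN+W\geq\hbar$.

Write $f=\Lambda f_1$ with $f_1\in H^2$, and let $g=(\sN+W)^{-1}(e^{2\varphi/\hbar}f_1)$. The above bound and \eqref{eq.ellN} give $\|g\|_{2,-\varphi}\leq C\hbar^{-1}\|f_1\|_\varphi$. Since
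\[\|f_1\|_\varphi^2=\langle(\sN+W)f_1,g\rangle=\langle(\sP+W)f,g\rangle-\langle R_Wf_1,g\rangle\,,\]
we deduce from \eqref{eq.R} that
\[\|f_1\|_\varphi\leq C\hbar^{-1}\|(\sP+W)f\|_\varphi+C\hbar\|f_1\|_{2,\varphi}\,.\]
We insert this in \eqref{eq.ellP} and absorb the last term. This gives $\|f_1\|_{2,\varphi}\leq C\hbar^{-1}\|(\sP+W)f\|_\varphi$, and finally $\|f\|_\varphi\leq\|f_1\|_{2,\varphi}$.
\end{proof}

\subsection{Consequences}

An \emph{Agmon weight} is a non-negative $\sigma$-weight $\varphi$, independent of $h$, such that $\varphi(x_\ell)=0$ and $|\varphi(x)-\varphi(y)|\leq\sd(x,y)$. It satisfies $\varphi\leq\Phi_\ell$, and $|\nabla\varphi|^2\leq V$ almost everywhere.

\begin{corollary}[Agmon estimates]\label{cor.agmon}
For every Agmon weight $\varphi$, there is $N$ such that, for all $f\in L^2$,
\[\|f\|_\varphi\leq\hbar^{-N}\big(\|(\sP_\ell-\mu)f\|_\varphi+\|f\|\big)\,.\]
In particular, $\|\psi\|_\varphi\leq\hbar^{-N}$.
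\end{corollary}

\begin{proof}
Let $\delta(t)=\min(|t|,|t-\varphi(x_r)|)$. The function $\delta\circ\varphi$ is bounded and at most $\min(\Phi_\ell,\Phi_r)$, so that $\delta\circ\varphi\leq C_0V$ for some $C_0$. Define
\[\widetilde\varphi=G\circ\varphi\,,\qquad G(t)=\int_0^t\Big(1-\frac{C_0K\hbar}{\delta(\tau)}\Big)_+\dd\tau\,.\]
Since $0\leq G'\leq1$, the function $\widetilde\varphi$ is a $\sigma$-weight. Moreover,
\[0\leq\varphi-\widetilde\varphi\leq C\hbar|\log\hbar|\,,\qquad|\nabla\widetilde\varphi|^2\leq V\,G'(\varphi)\leq(V-K\hbar)_+\,.\]
Let $Z=\{V\leq K\hbar\}\cap B(x_\ell,\eta)$ and $W=k-\mu+K\hbar\mathbf 1_Z$. On $\{V\leq K\hbar\}\setminus Z$, we have $k=K\hbar$. Therefore $V+W-|\nabla\widetilde\varphi|^2\geq K\hbar-\mu\geq\hbar$. As $\widetilde\varphi\leq\Phi_\ell\leq C\hbar$ on $Z$, Proposition \ref{prop.func} yields
\[\|f\|_{\widetilde\varphi}\leq C\hbar^{-1}\|(\sP_\ell-\mu)f\|_{\widetilde\varphi}+C\|f\|\,.\]
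Replacing $\widetilde\varphi$ by $\varphi$ costs a fixed power of $\hbar$.
\end{proof}

\begin{corollary}[WKB approximation]\label{cor.wkb}
Let $\varphi$ be an Agmon weight such that $\varphi<\Phi_\ell$ outside $\Gamma_\ell$. Then $\|\psi-\Psi\|_\varphi=\cO(\hbar^\infty)$.
\end{corollary}

\begin{proof}
We have $\|\Psi\|_\varphi\leq Cc_\hbar$. Proposition \ref{prop.wkb} and \eqref{eq.L2} thus give $\|(\sP_\ell-\mu)(\psi-\Psi)\|_\varphi=\cO(\hbar^\infty)$. Apply Corollary \ref{cor.agmon} to $f=\psi-\Psi$.
\end{proof}

For $0<\rho\leq\sigma$, the function
\[\varphi_\rho=\tfrac12\big(\sS_\rho+\sd_\rho(x_\ell,\cdot)-\sd_\rho(x_r,\cdot)\big)\]
takes its values in $[0,\sS_\rho]$, vanishes at $x_\ell$, and is $1$-Lipschitz for $\sd_\rho$. It is therefore an Agmon weight, and it satisfies $\varphi_\rho+U\varphi_\rho=\sS_\rho$.

\section{The interaction term}\label{sec.inter}

\subsection{The interaction formula}

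\begin{proposition}\label{prop.split}
The number $w=\langle k\psi,U\psi\rangle$ is real, $|w|\leq\hbar^{-N}e^{-\sS_\sigma/\hbar}$ for some $N$, and
\[\lambda_n^-(\sP)-\lambda_n^+(\sP)=2w+\cO\big(e^{-\frac{3\sS_\sigma}{2\hbar}}\big)\,.\]
\end{proposition}

\begin{proof}
We use Corollary \ref{cor.agmon} with $\varphi_\sigma$. It gives $\int|\psi\,U\psi|\dd x\leq\hbar^{-N}e^{-\sS_\sigma/\hbar}$ for some $N$, whence the bound on $w$. Since $\varphi_\sigma\geq\sS_\sigma-L\eta=7\sS_\sigma/8$ on $\supp k$, it also gives
\[\|\psi\|_{L^2(\supp k)}\leq\varepsilon_\hbar:=\hbar^{-N}e^{-\frac{7\sS_\sigma}{8\hbar}}\,.\]
Let $f_\pm=\psi\pm U\psi$. We have $\|f_\pm\|^2=2+\cO(\varepsilon_\hbar)$ and $(\sP-\mu)f_\pm=-(k\psi\pm U(k\psi))=\cO(\varepsilon_\hbar)$. Hence
\[\langle(\sP-\mu)f_\pm,f_\pm\rangle=-2\langle k\psi,\psi\rangle\mp2w\,,\]
which shows that $w$ is real. Write $f_\pm=f'_\pm+f''_\pm$, where $f'_\pm$ is the projection of $f_\pm$ on the $n$-th eigenfunction of $\sP$ of the same parity. Proposition \ref{prop.harm} and the spectral theorem give $\|f''_\pm\|\leq C\varepsilon_\hbar/\hbar$. Therefore
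\[(\lambda_n^\pm(\sP)-\mu)\|f'_\pm\|^2=\langle(\sP-\mu)f_\pm,f_\pm-f''_\pm\rangle=\mp2w+\cO(\varepsilon_\hbar^2/\hbar)\,.\]
It remains to divide by $\|f'_\pm\|^2=2+\cO(\varepsilon_\hbar)$ and to subtract.
\end{proof}

\subsection{Estimate of the interaction}

In the rest of this section, $\rho_*<\sigma<\rho(a,b)$.

Near $\Gamma\cap\{|\Phi_-|\leq\sS/3\}$, we have $\zeta=U\zeta=1$, and $\Phi_\ell,\Phi_r$ are smooth. On this set $\Phi_+$ is minimal, so that $\nabla\Phi_-=2\nabla\Phi_\ell\neq0$. By compactness, we can fix $\epsilon_0\in(0,\sS/8)$ such that $\zeta=U\zeta=1$ and $\nabla\Phi_-\neq0$ near $\{|\Phi_-|\leq\sS/3,\ \Phi_+\leq\sS+2\epsilon_0\}$. This is the $\epsilon_0$ in the definition of $\cT$. Since $A$ is odd, $\Theta=\theta-U\theta$ on $\cT$.

We also fix a smooth non-decreasing function $\chi_0$ with $\chi_0'(0)>0$, equal to $0$ on $(-\infty,-\sS/4]$ and to $1$ on $[\sS/4,+\infty)$.

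\begin{proposition}\label{prop.w}
For every $J\geq1$,
\[w=\hbar\,c_\hbar^2\Big(\sum_{j<J}\hbar^j\int_\cT g_j\,e^{-\Phi_+/\hbar}\dd x+\cO\big(\hbar^Je^{-\sS/\hbar}\big)\Big)\,,\]
where the bounded functions $g_j$ are given by
\begin{equation}\label{eq.g}
g_j=\sum_{j_1+j_2+j_3=j}\big([T_{j_1+1},\chi_0(\Phi_-)]u_{j_2}\big)\,\overline{Uu_{j_3}}\,.
\end{equation}
In particular, $g_0=e^{-i\Theta}g_0^{\mathscr M}$ with $g_0^{\mathscr M}=\chi_0'(\Phi_-)|\nabla\Phi_-|^2\,v\,Uv$.
\end{proposition}

\begin{proof}
\emph{The weight.} For small $\epsilon>0$, let
\[\varphi=(1-\epsilon)\varphi_{\rho_*}+\frac\epsilon2(\sS+\Phi_-)\,,\qquad\widehat\varphi=\min(\varphi,3\sS/4)\,.\]
By \eqref{eq.holder}, the $\frac12$-H\"older constant of $\varphi$ is at most $(1-\epsilon)\rho_*+\epsilon(L\sS)^{1/2}$. We choose $\epsilon$ so that this is at most $\sigma$. Then $\varphi$ and $\widehat\varphi$ are Agmon weights. Since $\sS_{\rho_*}=\sS$,
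\[\varphi+U\varphi=\sS\,,\qquad\Phi_\ell-\varphi\geq\frac\epsilon2(\Phi_+-\sS)\,.\]
Thus $\widehat\varphi<\Phi_\ell$ outside $\Gamma_\ell$, and Corollary \ref{cor.wkb} applies to $\widehat\varphi$.

\emph{The cutoff.} The inequalities $\sS-\Phi_r\leq\varphi\leq\Phi_\ell$ mean that $|2\varphi-\sS-\Phi_-|\leq\Phi_+-\sS$. Let $\Phi^\sharp$ be a mollification of $2\varphi-\sS$, at uniform distance less than $\sS/4$ from it. Take $\chi_1\in\mathscr C_0^\infty(\{\Phi_+<\sS+2\epsilon_0\};[0,1])$ equal to $1$ on $\{\Phi_+\leq\sS+\epsilon_0\}$, and set
\[\chi=\chi_1\,\chi_0(\Phi_-)+(1-\chi_1)\,\chi_0(\Phi^\sharp)\,.\]
This function is smooth with bounded derivatives. It equals $0$ where $\varphi\leq\sS/4$, and $1$ where $\varphi\geq3\sS/4$. In particular, $\chi k=k$ and $\chi\,Uk=0$. The equations $\sP\psi=(\mu-k)\psi$ and $\sP U\psi=(\mu-Uk)U\psi$ then give
\begin{equation}\label{eq.comm}
w=\langle[\sP,\chi]\psi,U\psi\rangle\,.
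\end{equation}

\emph{Replacing $\psi$ by $\Psi$.} We claim that
\begin{equation}\label{eq.bilinear}
|\langle[\sP,\chi]f,Ug\rangle|\leq Ch^{-1}e^{-\sS/\hbar}\|f\|_{\widehat\varphi}\,\|g\|_{\widehat\varphi}\,.
\end{equation}
By Lemma \ref{lem.conj}, for every $\sigma$-weight $\widetilde\varphi$,
\[|\langle\sP f_1,f_2\rangle|\leq Ch^{-1}e^{-\sS/\hbar}\|f_1\|_{\widetilde\varphi}\,\|f_2\|_{\sS-\widetilde\varphi}\,.\]
Write $[\sP,\chi]=(1-\chi)\sP\chi-\chi\sP(1-\chi)$. For the first term, take $f_1=\chi f$, $f_2=(1-\chi)Ug$ and $\widetilde\varphi=\max(\widehat\varphi,\sS/4)$. For the second one, take $f_1=(1-\chi)f$, $f_2=\chi Ug$ and $\widetilde\varphi=\varphi$. In both cases, $\widetilde\varphi=\widehat\varphi$ where $f_1\neq0$, and $\sS-\widetilde\varphi=\min(\sS-\varphi,3\sS/4)=U\widehat\varphi$ where $f_2\neq0$. This proves \eqref{eq.bilinear}. With \eqref{eq.comm} and Corollary \ref{cor.wkb}, we get
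\begin{equation}\label{eq.wPsi}
w=\langle[\sP,\chi]\Psi,U\Psi\rangle+\cO\big(\hbar^\infty e^{-\sS/\hbar}\big)\,.
\end{equation}

In the case of $\sM$, the commutator is a differential operator of order one, supported in $\{\sS/4\leq\varphi\leq3\sS/4\}$. So \eqref{eq.bilinear} holds with $\|f\|_{1,\widehat\varphi}$ in place of $\|f\|_{\widehat\varphi}$. By \eqref{eq.ellN}, Corollary \ref{cor.wkb} holds in this norm too, and \eqref{eq.wPsi} follows again.

\emph{Expansion.} We apply \eqref{eq.action}, with $J+1$ in place of $J$, to $\chi\zeta u$ and to $\zeta u$. As $\|U\Psi\|_{-\varphi}\leq Cc_\hbar e^{-\sS/\hbar}$,
\[c_\hbar^{-2}\langle[\sP,\chi]\Psi,U\Psi\rangle=\sum_{j=1}^J\hbar^j\int[T_j,\chi](\zeta u)\,\overline{U(\zeta u)}\,e^{-\Phi_+/\hbar}\dd x+\cO\big(\hbar^{J+1}e^{-\sS/\hbar}\big)\,.\]
The region $\{\Phi_+\geq\sS+\epsilon_0\}$ contributes $\cO(e^{-(\sS+\epsilon_0)/\hbar})$. In its complement, $\chi=\chi_0(\Phi_-)$ and the integrand vanishes outside $\cT$. On $\cT$, we have $\zeta=U\zeta=1$, and expanding $u$ gives the formula. The expression of $g_0$ follows from $[T_1,\chi]=2\nabla\Phi_\ell\cdot\nabla\chi$ and $2\nabla\Phi_\ell\cdot\nabla\Phi_-=|\nabla\Phi_-|^2$.
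\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.main}}

Let $n=1$, so that $v>0$. We define
\begin{equation}\label{eq.m}
\mathrm{d}m_\hbar=I_\hbar^{-1}\mathbf 1_\cT\,g_0^{\mathscr M}e^{-\Phi_+/\hbar}\dd x\,,\qquad I_\hbar=\int_\cT g_0^{\mathscr M}e^{-\Phi_+/\hbar}\dd x\,.
\end{equation}
Integration over a ball of radius $\hbar$ centered on $\Gamma\cap\{\Phi_-=0\}$ gives $I_\hbar\geq c\hbar^de^{-\sS/\hbar}$. In particular, $m_\hbar$ concentrates on $\Gamma$.

On $\cT$, we have $\nabla\Phi_-\cdot\nabla\Phi_+=|\nabla\Phi_\ell|^2-|\nabla\Phi_r|^2=0$. The flow of $\nabla\Phi_-/|\nabla\Phi_-|^2$ thus preserves $\Phi_+$ and translates $\Phi_-$. It identifies $\cT$ with $(-\sS/3,\sS/3)\times(\cT\cap\{\Phi_-=0\})$, with a Jacobian bounded from above and from below. Since $g_0^{\mathscr M}\geq c>0$ when $|\Phi_-|$ is small, we obtain
\[\int_\cT e^{-\Phi_+/\hbar}\dd x\leq CI_\hbar\,.\]
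We now take the real part in Proposition \ref{prop.w}, with $J=d+1$, and we use Proposition \ref{prop.split}:
\[\lambda_1^-(\sP)-\lambda_1^+(\sP)=2\mathsf c_0\,\hbar^{1-\frac d2}I_\hbar\Big(\int_\cT\cos\Theta\dd m_\hbar+\cO(\hbar)\Big)\,.\]
The same formula holds for $\sM$, with the same $\mathsf c_0$ and $I_\hbar$ and with $\Theta=0$. In view of \eqref{eq.pair}, Theorem \ref{thm.main} is proved.

If the odd field $A$ is a gradient, its primitive is even and $\Theta=0$. This gives Corollary \ref{cor.main}(i). Point (ii) follows from the concentration of $m_\hbar$ and the continuity of $\Theta$ on $\overline\cT$. Finally, the symmetry maps a unique minimal geodesic $\gamma$ to itself and reverses its orientation. Then $\int_\gamma A=0$, and (iii) follows from (ii). \qed

\subsection{Proof of Theorem \ref{thm.1d}}

When $d=1$, we have $\cT\subset(x_\ell,x_r)$. On $\cT$, $\Phi_+=\sS$, $\theta=U\theta$ and $v>0$. By Propositions \ref{prop.wkb}, \ref{prop.split} and \ref{prop.w}, the quantity
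\[\hbar^{n-\frac32}e^{\sS/\hbar}\big(\lambda_n^-(\sP)-\lambda_n^+(\sP)\big)\]
has a complete expansion in powers of $\hbar$. Its first term is $2\mathsf c_0\int_\cT g_0^{\mathscr M}\dd x>0$, as it is for $\sM$. This gives the expansion of the quotient.

Let $n=1$. By \eqref{eq.T}, $e^{i\theta}T_2e^{-i\theta}=T_2^{\mathscr M}+q$. The equation \eqref{eq.transport} with $j=1$ then gives $\mu_1=\mu_1^{\mathscr M}+q(x_\ell)$ and
\[e^{i\theta}u_1=u_1^{\mathscr M}-fv\,,\qquad f(x)=\int_{x_\ell}^x\frac{q(t)-q(x_\ell)}{2\Phi_\ell'(t)}\dd t\,.\]
Since $f(x_\ell)=0$, Laplace's method shows that $\mathsf c_1=\mathsf c_1^{\mathscr M}$. From \eqref{eq.g}, we get $g_1=g_1^{\mathscr M}-(f+Uf)g_0^{\mathscr M}$. As $q$ and $V$ are even, $f+Uf$ is constant on $\cT$, with value $\int_{x_\ell}^{x_r}(q-q(x_\ell))/(2\sqrt V)\dd x$. The formula for $\gamma_{1,1}$ follows. \qed

\section{Optimality of the regularity}\label{sec.opt}

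We prove Theorem \ref{thm.opt}, and we take $n=1$. Point (i) follows from Proposition \ref{prop.split} and \eqref{eq.pair} by letting $\sigma$ increase to $\rho$. For (ii), we construct a symbol $a$ for which the one-well groundstate is positive, and we bound this groundstate from below.

\subsection{A jump operator}

Let
\[\omega(r)=\rho\sqrt r\,\Big(1-\frac1{\log(e^4+r)}\Big)\,,\qquad\nu(t)=c\,e^{-\omega(|t|)}\,,\qquad a(\xi)=\int_{\R^d}(1-\cos t\cdot\xi)\,\nu(t)\dd t\,,\]
where $c>0$ is such that $\int t_it_j\nu(t)\dd t=2\delta_{ij}$. The symbol $a$ is even, positive away from $0$, and it tends to $\nu_0=\int\nu$ at infinity. So Assumption \ref{hyp.a} holds. For every $\rho'<\rho$,
\[\int|t|^m\nu(t)\dd t\leq C\int_0^\infty r^{m-\frac12}e^{-\rho'\sqrt r}\dd r=2C\,(2m)!\,(\rho')^{-2m-1}\,,\]
so that $\rho(a)\geq\rho$. We also have $\frac12\leq r\omega'(r)/\omega(r)\leq1$. Hence $\omega$ is increasing and subadditive.

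We take $b=V$ and $\sigma=3\rho/4$. Then
\[\sP_\ell=h^{-1}(\nu_0-\mathscr J)+V+k\,,\qquad\mathscr Jf(x)=\int f(x+ht)\,\nu(t)\dd t\,.\]
Replacing $\psi$ by $|\psi|$ does not increase the quadratic form, and $\mu$ is simple. After multiplication by a phase, which does not change $w$, we may thus assume that $\psi\geq0$. The eigenvalue equation is
\begin{equation}\label{eq.jump}
\mathscr J\psi=\big(\nu_0+h(V+k-\mu)\big)\psi\,.
\end{equation}
It shows that $\psi$ is continuous and positive. We let $\phi=-\hbar\log\psi$.

\begin{lemma}\label{lem.phi}
We have $\phi(x_\ell)\leq C\hbar^{1/4}$ and, for all $x,y\in\R^d$,
\begin{align}
|\phi(x)-\phi(y)|&\leq\hbar\,\omega(|x-y|/h)+C\hbar^3\leq\rho|x-y|^{\frac12}+C\hbar^3\,,\label{eq.phi1}\\
|\phi(x)-\phi(y)|&\leq(1+C\hbar^{\frac18})\,\sd(x,y)+C\hbar^{\frac18}\,.\label{eq.phi2}
\end{align}
\end{lemma}

\begin{proof}
By subadditivity, $\nu(t-z)\leq e^{\omega(|z|)}\nu(t)$, so that $\mathscr J\psi(x+hz)\leq e^{\omega(|z|)}\mathscr J\psi(x)$. Together with \eqref{eq.jump}, this gives \eqref{eq.phi1}.

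Since $\int V\psi^2\leq\mu$, the set $\{V\leq2\mu\}$ carries at least half of the mass of $\psi^2$. Its part near $x_r$ carries a mass $o(1)$, by Corollary \ref{cor.agmon}. Its part near $x_\ell$ lies in a ball $B(x_\ell,C\hbar^{1/2})$. So $\psi\geq1$ at some point of this ball, and \eqref{eq.phi1} gives $\phi(x_\ell)\leq C\hbar^{1/4}$.

For \eqref{eq.phi2}, we use the standard regularization of subsolutions of convex Hamilton--Jacobi equations. Let $\widetilde\phi$ be the convolution of $\phi$ with a non-negative compactly supported mollifier at scale $\hbar^{1/2}$. By \eqref{eq.phi1},
\[|\widetilde\phi-\phi|\leq C\hbar^{\frac14}\,,\qquad|\nabla\widetilde\phi|\leq C\hbar^{-\frac14}\,,\qquad|\nabla^2\widetilde\phi|\leq C\hbar^{-\frac34}\,.\]
We divide \eqref{eq.jump} by $\psi$, mollify, and use Jensen's inequality. With $X(t)=(\widetilde\phi(x)-\widetilde\phi(x+ht))/\hbar$, and since $k=\cO(\hbar)$, we get
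\[\int(e^{X(t)}-1)\,\nu(t)\dd t\leq\hbar^2\big(V(x)+C\hbar^{\frac12}\big)\,.\]
We have $X(t)=-\hbar\,t\cdot\nabla\widetilde\phi(x)+\cO(\hbar^{9/4}|t|^2)$ and $|X(t)|\leq C\hbar^{3/4}|t|$. Since $e^X-1\geq X+X^2/2+X^3/6$ and $\nu$ is even, the left-hand side is at least $\hbar^2|\nabla\widetilde\phi(x)|^2-C\hbar^{9/4}$. Therefore
\[|\nabla\widetilde\phi|^2\leq V+C\hbar^{\frac14}\,.\]
Consider the two balls of radius $\hbar^{1/16}$ centered at the wells. Outside them, $V\geq c\hbar^{1/8}$, and so $|\nabla\widetilde\phi|\leq(1+C\hbar^{1/8})\sqrt V$. On each of them, the oscillation of $\widetilde\phi$ is $\cO(\hbar^{1/8})$. Given a path from $x$ to $y$, we remove, for each ball in turn, the part between the first entry and the last exit. Integrating $\nabla\widetilde\phi$ over the remaining parts gives \eqref{eq.phi2}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.opt}}

Let $\rho'\in(\rho/2,\rho)$. As $\rho'<\rho_*$, we have $\sS_{\rho'}<\sS$. Consider a chain from $x_\ell$ to $x_r$ whose cost $E$ in the definition of $\sd_{\rho'}$ is less than $\sS$. Call a link $(z,z')$ a \emph{jump} if $\rho'|z-z'|^{1/2}<\sd(z,z')$.

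There is at least one jump, since $E<\sS$. As $\sd(z,z')\leq L|z-z'|$, each jump satisfies
\[\frac\rho{2L}\leq|z-z'|^{\frac12}\leq\frac{2\sS}\rho\,.\]
So there are at most $4L\sS/\rho^2$ jumps. On each of them, \eqref{eq.phi1} gives
\[|\phi(z)-\phi(z')|\leq\rho|z-z'|^{\frac12}-\frac{c_1}{|\log h|}\]
for some $c_1>0$. We apply \eqref{eq.phi2} to the endpoints of each maximal string of other links, and we sum:
\[\phi(x_r)-\phi(x_\ell)\leq\frac\rho{\rho'}E-\frac{c_1}{|\log h|}+C\hbar^{\frac18}\,.\]
The constants depend neither on $\rho'$ nor on the chain. We let $E$ tend to $\sS_{\rho'}\leq\sS_\rho$, and then $\rho'$ to $\rho$. With Lemma \ref{lem.phi}, we find that, for all $x\in B(x_r,\hbar)$,
\[\phi(x)+\phi(-x)\leq\sS_\rho-\frac{c_1}{2|\log h|}\,.\]
The integrand of $w=\int k\,\psi\,U\psi\dd x$ is non-negative, and $k=K\hbar$ on this ball. Hence
\[w\geq c\,\hbar^{1+d}\exp\Big(-\frac{\sS_\rho}\hbar+\frac{c_1}{2\hbar|\log h|}\Big)\,.\]
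By concavity, $\frac32\sS_\sigma\geq\frac98\sS_\rho$. The remainder in Proposition \ref{prop.split} is thus negligible, and the lower bound in (ii) follows. The same proposition, applied to $\sM$ with a large $\sigma$, gives $\lambda_2(\sM)-\lambda_1(\sM)=\cO(\hbar^{-N}e^{-\sS/\hbar})$. Since $\sS_\rho\leq\sS$, the quotient tends to $+\infty$. \qed

\appendix

\section{Pseudo-differential tools}

All the constants in this appendix are uniform with respect to the $\sigma$-weight $\varphi$. We write $T^\varphi=e^{\varphi/\hbar}Te^{-\varphi/\hbar}$.

\subsection{Conjugation without holomorphy}

In \cite{HLSZ}, Gevrey operators are bounded on weighted spaces, for small enough weights, by decomposing them into translations. The next lemma uses the same idea and keeps track of the exact constant.

\begin{lemma}\label{lem.conj}
Let $p\in S(\R^{2d})$ with $\rho(p)>\sigma$. Then $\|(p^w)^\varphi-p^w\|\leq C\hbar$. In particular, $\|p^wf\|_\varphi\leq C\|f\|_\varphi$.
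\end{lemma}

\begin{proof}
Fix $\sigma<\rho_1<\rho_2<\rho(p)$. Take $\vartheta\in\mathscr C_0^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\vartheta(\cdot-j)=1$, and let $p_j=\vartheta(D_\xi-j)p$.

Let $|j|\geq2\sqrt d$, $\tau=j/|j|$ and $m\leq|j|$. The function $t\mapsto\vartheta(t-j)(\tau\cdot t)^{-m}$ and its derivatives of order at most $d+1$ are $\cO(|j|^{-m})$, uniformly in $j$ and $m$. The $L^1$ norm of its Fourier transform is thus $\cO(|j|^{-m})$. We apply this Fourier multiplier to $(\tau\cdot D_\xi)^m\partial^\beta p$ and get, for all $\beta\in\N^{2d}$,
\[\|\partial^\beta p_j\|_\infty\leq C_\beta\,(2m)!\,\rho_2^{-2m}|j|^{-m}\,.\]
Here the additional $\xi$-derivatives produce a polynomial factor in $m$, which is absorbed because $\rho_2<\rho(p)$. For large $|j|$, choose $m=\lfloor\rho_2|j|^{1/2}/2\rfloor$. By Stirling's formula, every seminorm of $p_j$ in $S(\R^{2d})$ is $\cO(e^{-\rho_1|j|^{1/2}})$. The Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw} then gives
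\[p^w=\sum_jp_j^w\,,\qquad\|p_j^w\|\leq Ce^{-\rho_1|j|^{1/2}}\,.\]

The kernel of $T=p_j^w$ is supported in $\{|x-y|\leq h(|j|+\sqrt d)\}$. We tile $\R^d$ by cubes of side $h$. Each cube interacts through $T$ with $\cO(\langle j\rangle^d)$ cubes. Let $Q,Q'$ be two interacting cubes, and subtract from $\varphi$ its value at the center of $Q'$. This does not change $T^\varphi$. We then have $|\varphi|/\hbar\leq C\hbar$ on $Q'$, and
\[|\varphi|/\hbar\leq\min\big(C\hbar\langle j\rangle,\ \sigma|j|^{\frac12}+C\big)\quad\text{on }Q\,.\]
Since $T^\varphi-T=(e^{\varphi/\hbar}-1)Te^{-\varphi/\hbar}+T(e^{-\varphi/\hbar}-1)$ and $|e^t-1|\leq|t|e^{|t|}$,
\[\|\mathbf 1_Q(T^\varphi-T)\mathbf 1_{Q'}\|\leq C\hbar\langle j\rangle e^{\sigma|j|^{1/2}}\|T\|\,.\]
Schur's test yields $\|T^\varphi-T\|\leq C\hbar\langle j\rangle^{d+1}e^{-(\rho_1-\sigma)|j|^{1/2}}$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{lem.taylor}
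For all $J\geq0$ and $f\in H^{J+2}$,
\[\Big\|\Big(\sP-\sum_{j<J}\hbar^jQ_j\Big)f\Big\|_\varphi\leq C_J\hbar^J\|f\|_{J+2,\varphi}\,.\]
\end{lemma}

\begin{proof}
Taylor's formula gives
\[a=\sum_{j<J}a^{[j+2]}+\sum_{|\beta|=J+2}a_\beta\xi^\beta\,,\qquad b=\sum_{j<J}b^{[j]}+\sum_{|\beta|=J}b_\beta\xi^\beta\,.\]
Up to constant factors, $a_\beta$ and $b_\beta$ are averages over $t\in[0,1]$ of $(\partial^\beta a)(t\xi)$ and $(\partial_\xi^\beta b)(x,t\xi)$. Their radii are thus at least $\rho(a,b)$. Using repeatedly the identity $(p\,\xi_m)^w=p^whD_m+\frac h{2i}(\partial_{x_m}p)^w$, we find
\begin{equation}\label{eq.rem}
\sP-\sum_{j<J}\hbar^jQ_j=\hbar^J\sum_{|\beta|=J+2}a_\beta(hD)(\hbar D)^\beta+\sum_{|\beta|\leq J}\hbar^{2J-|\beta|}r_\beta^w(\hbar D)^\beta\,,
\end{equation}
where the $r_\beta$ are independent of $h$ and $\rho(r_\beta)\geq\rho(b)$. Lemma \ref{lem.conj} concludes the proof.
\end{proof}

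\subsection{Comparison with a Schr\"odinger operator}

\begin{lemma}\label{lem.ell}
Let $W$ belong to a fixed bounded subset of $L^\infty$, and let $R_W=(\sP+W)\Lambda-(\sN+W)$. For small $h$ and all $f,g\in H^2$,
\begin{align}
\|f\|_{2,\varphi}&\leq C\big(\|(\sP+W)\Lambda f\|_\varphi+\|f\|_\varphi\big)\,,\label{eq.ellP}\\
\|f\|_{2,\varphi}&\leq C\big(\|(\sN+W)f\|_\varphi+\|f\|_\varphi\big)\,,\label{eq.ellN}\\
|\langle R_Wf,g\rangle|&\leq C\hbar^2\|f\|_{2,\varphi}\|g\|_{2,-\varphi}\,.\label{eq.R}
\end{align}
\end{lemma}

\begin{proof}
A mollification of $\varphi$ at scale $\hbar$ is a $\sigma$-weight at distance $\cO(\hbar)$ from $\varphi$. We may therefore assume that $\varphi$ is smooth and $\hbar|\nabla^2\varphi|\leq C$. With $F=e^{\varphi/\hbar}f$, the norms $\|f\|_{2,\varphi}$ and $\|F\|_{2,0}$ are then uniformly equivalent.

Let $B=h^{-1}a(hD)\Lambda$. Since $a(\xi)(1+|\xi|^2)\geq c|\xi|^2$, we have $\|F\|_{2,0}\leq C(\|BF\|+\|F\|)$. Writing $a(\xi)(1+|\xi|^2)=\sum_{|\beta|=2}a_\beta\xi^\beta+a(\xi)|\xi|^2$, we also see that
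\[B=\sum_{|\beta|=2}\widetilde a_\beta(hD)(\hbar D)^\beta\,,\qquad\rho(\widetilde a_\beta)>\sigma\,.\]
Lemma \ref{lem.conj} and $(\hbar D)^\varphi=\hbar D+i\nabla\varphi$ give
\[\|(B^\varphi-B)F\|\leq C\hbar\|F\|_{2,0}+C\|F\|_{1,0}\,.\]
As $\|F\|_{1,0}\leq\epsilon\|F\|_{2,0}+C_\epsilon\|F\|$ for all $\epsilon>0$, we obtain $\|f\|_{2,\varphi}\leq C(\|Bf\|_\varphi+\|f\|_\varphi)$. This implies \eqref{eq.ellP}, because
\[\|(b^w+W)\Lambda f\|_\varphi\leq C\|f\|_\varphi+C\hbar^2\|f\|_{2,\varphi}\,.\]
The same argument with $B=-\hbar^2\Delta$ proves \eqref{eq.ellN}.

Finally, $\sN=Q_0+\hbar Q_1+\hbar^2|A|^2$, so that
\[R_W=(\sP-Q_0-\hbar Q_1)-\hbar^2|A|^2+\hbar^2(\sP+W)|\hbar D|^2\,.\]
For the first term, we use \eqref{eq.rem} with $J=2$. In the Fourier multipliers of order four, we move two derivatives onto $g$, and we apply Lemma \ref{lem.conj}. For the last term, we move $\sP+W$ onto $g$ and apply Lemma \ref{lem.taylor} with $J=0$ and the weight $-\varphi$. This proves \eqref{eq.R}.
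\end{proof}

\section{Agmon distance and transport equations}

The two lemmas below belong to the classical theory \cite{HS84,DS}. We recall their proofs in the form that we use.

\begin{lemma}\label{lem.Omega}
There is an open set $\Omega$, with $\Gamma_\ell\subset\Omega\subset\{\Phi_\ell<7\sS/8\}$, on which $\Phi_\ell$ is smooth and $|\nabla\Phi_\ell|^2=V$. For each $x\in\Omega$, the backward gradient line of $\Phi_\ell$ from $x$ stays in $\Omega$ and tends to $x_\ell$. It is the only minimal geodesic between $x_\ell$ and $x$.
\end{lemma}

\begin{proof}
Near $x_\ell$, the function $\Phi_\ell$ is smooth and equal to $\frac12\sum\kappa_iy_i^2+\cO(|y|^3)$, and the minimal geodesics from $x_\ell$ are its gradient lines, see \cite[Chapters 3 and 6]{DS}. For small $\epsilon>0$, the set $Y=\{\Phi_\ell=\epsilon\}$ is thus a compact smooth hypersurface, and $\Phi_\ell=\epsilon+\sd(Y,\cdot)$ on $\{\Phi_\ell\geq\epsilon\}$. We increase $V$ in small neighborhoods of the wells to obtain a complete Riemannian metric. This does not change $\sd(Y,\cdot)$ on $\{\epsilon\leq\Phi_\ell<7\sS/8\}$.

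The cut locus $\mathrm{Cut}(Y)$ is closed and disjoint from $Y$. Outside $Y\cup\mathrm{Cut}(Y)$, the distance to $Y$ is smooth and is realized by a unique segment. A minimizing segment from $Y$ can meet $\mathrm{Cut}(Y)$ only at its endpoint. For these facts, see \cite[Section 4]{MM}. We take
\[\Omega=\{\Phi_\ell<7\sS/8\}\setminus\big(\mathrm{Cut}(Y)\cap\{\Phi_\ell\geq\epsilon\}\big)\,.\]

It remains to check that $\Gamma_\ell\subset\Omega$. Let $x\in\Gamma_\ell$ with $\Phi_\ell(x)>\epsilon$, and let $x'$ minimize $\Phi_r$ on a small Agmon sphere around $x$. Then $\Phi_r(x')=\Phi_r(x)-\sd(x,x')$, so that
\[\Phi_\ell(x')\geq\sS-\Phi_r(x')=\Phi_\ell(x)+\sd(x,x')\,.\]
Thus $x$ is an interior point of a minimizing segment from $Y$ to $x'$, and $x\notin\mathrm{Cut}(Y)$.
\end{proof}

\begin{lemma}\label{lem.transport}
Let $T=2\nabla\Phi_\ell\cdot\nabla+f$ with $f\in\mathscr C^\infty(\Omega;\mathbb C)$. Assume that $2\kappa\cdot\beta+f(x_\ell)$ vanishes for exactly one multi-index $\beta=\alpha$. Then the kernel of $T$ in $\mathscr C^\infty(\Omega)$ is spanned by a function $u_0=y^\alpha+\cO(|y|^{|\alpha|+1})$. For each $g\in\mathscr C^\infty(\Omega)$, there is a unique pair $(c,u)\in\mathbb C\times\mathscr C^\infty(\Omega)$ such that
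\[Tu=g+cu_0\,,\qquad\partial_y^\alpha u(x_\ell)=0\,.\]
If $g=\cO(|y|^m)$ with $m\leq|\alpha|$, then $u=\cO(|y|^m)$.
\end{lemma}

\begin{proof}
We have $Ty^\beta=(2\kappa\cdot\beta+f(x_\ell))y^\beta+\cO(|y|^{|\beta|+1})$. All the statements thus hold for formal power series at $x_\ell$, by induction on the degree. By Borel's lemma, it remains to show that $Tu=g$ has a unique solution flat at $x_\ell$ when $g$ is flat at $x_\ell$.

Let $X_t$ be the flow of $2\nabla\Phi_\ell$. As $t\to-\infty$, $X_t(x)$ tends to $x_\ell$ exponentially fast, locally uniformly in $x\in\Omega$. A flat solution must therefore be
\[u(x)=\int_{-\infty}^0g(X_t(x))\exp\Big(-\int_t^0f(X_\tau(x))\dd\tau\Big)\dd t\,.\]
Each $x$-derivative of $X_t$ and of the exponential factor grows at most exponentially in $|t|$. Each derivative of $g$, evaluated at $X_t(x)$, is $\cO(|y|^Ne^{-N|t|})$ for all $N$. So the integral defines a smooth flat solution.
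\end{proof}

\end{document}
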